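\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\uh}{\underline{h}}
\newcommand{\en}[1]{\|#1\|_{(n)}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Cross validation for locally stationary processes with finite variance}
\author{Claude}
\date{Autonomous unpublished manuscript}

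\begin{document}
\maketitle

\begin{abstract}
The cross validation bandwidth of Dahlhaus and Richter for local moment estimators is known to be asymptotically optimal if all moments exist and the functional dependence measure decays like $k^{-\kappa}$ with $\kappa>3$. We show that second moments suffice. Optimality holds in probability if the dependence measure is summable, hence for $\kappa>1$. With a Lipschitz weight function it holds almost surely for $\kappa>3/2$. Counterexamples show that neither exponent can be lowered. The target curve has to be non-degenerate but need not be differentiable, and the selected bandwidth is compared with all bandwidths up to a fixed constant. The main tool is a symmetrization inequality which carries bounds for random signs over to Bernoulli shifts.
\end{abstract}

\section{Introduction}

In this paper we ask which moment and dependence conditions cross validation needs in order to find the best bandwidth for a nonstationary time series. We use local stationarity in the form given by Dahlhaus, Richter and Wu \cite{DRW}: near each rescaled time point the observations are close in $L^q$ to a stationary process. Time varying means and covariances can then be estimated by kernel averages. The number of moments is a practical concern in this setting. An ARCH process with Gaussian innovations has only finitely many, and the products which enter a covariance estimator have half as many as the data.

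Our starting point is Theorem 3.1 of Dahlhaus and Richter \cite{DR}; we use the numbering of the arXiv version. They leave out a fraction $n^{-\alpha}$ of the kernel window around each observation and prove that the resulting bandwidth is almost surely asymptotically optimal. They assume moments of all orders and a decay $k^{-\kappa}$, $\kappa>3$, of the functional dependence measure. The bandwidth is confined to a polynomial range which contains $n^{-1/5}$ only if $2/5<\alpha<4/5$.

Strong moment conditions are common in this area. For independent data we mention H\"ardle and Marron \cite{HM} and Li \cite{Li}. Leaving out a block of neighbours was studied by Chu and Marron \cite{CM}, and Hall, Lahiri and Polzehl \cite{HLP} proved first order optimality when all moments exist. Richter and Dahlhaus \cite{RD} treated local M-estimators, again with all moments, and conjectured that this condition can be dropped. For martingale difference errors and bandwidths of exact order $n^{-1/5}$, Benhenni, Girard and Louhichi \cite{BGL} proved optimality in probability of Mallows' criterion and of generalized cross validation with more than sixteen moments. Their simulations led them to conjecture that more than four are needed for these criteria. We know of no earlier optimality result for dependent data under second moments.

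We prove that the selector of \cite{DR} is optimal in probability if the averaged variables have finite variance and a summable dependence measure. These are the usual conditions for a central limit theorem. It is natural to hope for almost sure optimality under the same conditions. This is false: with second moments, the critical decay exponent for almost sure optimality is $3/2$.

Without fourth moments the cross validation functional has no variance, so the usual moment bounds for quadratic forms are not available. Instead we dominate the functional by a seminorm of the noise and bound this seminorm uniformly over all bandwidths and sample sizes. The reduction to random signs adapts the dimension-free Pisier inequality of Ivanisvili, van Handel and Volberg \cite{IHV}; see Gordin \cite{Go} for the biased cube. Approximation by $m$-dependent variables is a standard device for quadratic forms (cf.\ \cite{LW}), and so is the passage from a maximal inequality to almost sure convergence (cf.\ \cite{Cu}).

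Section \ref{sec2} contains the model and the symmetrization inequality. In Section \ref{sec3} we state the optimality results and the counterexamples. Section \ref{sec4} concludes, and all proofs are given in the Appendix, Section \ref{sec5}.

\section{The Model and a symmetrization inequality}\label{sec2}

\subsection{The Model}

We observe $X_{t,n}$, $t=1,\dots,n$. Let $\zeta_t$, $t\in\Z$, be i.i.d.\ random elements and $\sF_t=(\zeta_t,\zeta_{t-1},\dots)$. We write $|\cdot|$ for the Euclidean norm and $\|Z\|_q=(\E|Z|^q)^{1/q}$.

\begin{assumption}[Local stationarity of order $q$]\label{ass_ls}
There are a constant $D$ and stationary processes $\tilde X_t(u)=F(\sF_t,u)$, $u\in[0,1]$, such that for all $t,n,u,v$,
\[
\|\tilde X_0(u)\|_q\le D,\qquad \|X_{t,n}-\tilde X_t(t/n)\|_q\le D/n,\qquad \|\tilde X_0(u)-\tilde X_0(v)\|_q\le D|u-v|.
\]
\end{assumption}

A star indicates that $\zeta_0$ is replaced by an independent copy. The functional dependence measure of Wu \cite{Wu} is
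\[
\delta_q(k):=\sup_{u\in[0,1]}\|\tilde X_k(u)-\tilde X_k^*(u)\|_q,\qquad k\ge0 .
\]

\begin{definition}
Let $M\ge1$, and let $\chi_i\ge0$ satisfy $\chi_i=O(i^{-a})$ for some $a>2$. Put $|x|_\chi=\sum_{i\ge0}\chi_i|x_i|$. A measurable $\R^d$-valued function $g$ of $x=(x_0,x_1,\dots)$ belongs to $\mathcal H(M,\chi,C_g)$ if
\[
|g(x)-g(y)|\le C_g|x-y|_\chi\,(1+|x|_\chi^{M-1}+|y|_\chi^{M-1}).
\]
\end{definition}

We fix such a $g$. Put $Y_{t,n}=(X_{t,n},\dots,X_{1,n},0,0,\dots)$ and $\tilde Y_t(u)=(\tilde X_t(u),\tilde X_{t-1}(u),\dots)$. The target and its estimator are
\[
G(u):=\E g(\tilde Y_0(u)),\qquad \hat G_h(u):=\frac1n\sum_{t=1}^nK_h(t/n-u)\,g(Y_{t,n}),
\]
where $K_h=h^{-1}K(\cdot/h)$. The kernel $K$ is a symmetric Lipschitz continuous probability density which vanishes outside $[-\frac12,\frac12]$. We write $\sigma_K^2=\int K^2$ and $\mu_K=\int x^2K(x)\dd x$.

The order $q=2M$ is the one which makes $g(Y_{t,n})$ square integrable. If $\delta_{2M}$ is summable, the long-run variance
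\[
\Sigma(u):=\sum_{k\in\Z}\Cov\big(g(\tilde Y_0(u)),g(\tilde Y_k(u))\big)
\]
exists.

\subsection{Symmetrization of Bernoulli shifts}

Fix $\rho\in(0,1)$. Let $\zeta'$ be a copy of $\zeta$, let $\eta_j$ be i.i.d.\ Bernoulli$(\rho)$, and let $\omega_j$ be i.i.d.\ uniform signs, all sequences being independent. Put $\zeta^\eta_j=\zeta_j$ if $\eta_j=1$ and $\zeta^\eta_j=\zeta_j'$ otherwise. For square integrable $f=f(\zeta)$ define
\[
L_jf:=f-\E[f\mid\zeta_i,\,i\ne j],\qquad T_\rho f:=\E[f(\zeta^\eta)\mid\zeta],\qquad \xi_j:=\frac{\eta_j-\rho}{\sqrt{\rho(1-\rho)}} .
\]
The operators $L_j$ and $T_\rho$ are commuting contractions of $L^2$, and $\|L_0f\|_p\le\|f-f^*\|_p$.

\begin{theorem}[Symmetrization]\label{thm_sym}
Let $y=(y_i)$ be a finite family of centered, square integrable random vectors, where $y_i$ is a function of $\sF_{t_i}$. Then for every seminorm $N$,
\begin{equation}\label{sym}
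\E N(y)\le4\sum_{k\ge0}\int_0^1\E N\big((\omega_{t_i}\xi_{t_i}L_{t_i-k}T_\rho y_i)_i\big)\frac{\dd\rho}{\sqrt{\rho(1-\rho)}} .
\end{equation}
Moreover, every square integrable $f$ satisfies
\begin{equation}\label{smooth}
\sum_j\|L_jT_\rho f\|_2^2\le\frac{\|f\|_2^2}{1-\rho}.
\end{equation}
\end{theorem}

Suppose that $t_i=i$ and that $\E N((\omega_ta_t)_t)\le A(\sum_t|a_t|^2)^{1/2}$ for all deterministic $a_t$. Conditioning on $\zeta$ and $\eta$ in \eqref{sym} gives
\begin{equation}\label{transfer}
\E N(y)\le4\pi A\sum_{k\ge0}\Big(\sum_t\|L_{t-k}y_t\|_2^2\Big)^{1/2}.
\end{equation}
Thus a bound for random signs extends to Bernoulli shifts with summable dependence measure. No smoothness of $N$ is needed, and no logarithm is lost.

\section{Global adaptive bandwidth selection: Cross Validation}\label{sec3}

Let $w\ge0$ be a weight function of bounded variation with support in $[\gamma,1-\gamma]$, $\gamma>0$, and fix $\bar h\in(0,2\gamma)$. As in \cite{DR}, the loss is the random quantity
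\[
d_M(h):=\int_0^1|\hat G_h(u)-G(u)|^2w(u)\dd u .
\]
Fix $\alpha,\varepsilon\in(0,1)$. Let $K^{(n)}$ be the continuous function which equals $K$ for $|x|\ge n^{-\alpha}$, vanishes for $|x|\le(1-\varepsilon)n^{-\alpha}$, and is linear in between. Define
\[
\hat G_h^-(u):=\frac{\sum_{t=1}^nK^{(n)}_h(t/n-u)\,g(Y_{t,n})}{\sum_{t=1}^nK^{(n)}_h(t/n-u)},\qquad
CV(h):=\frac1n\sum_{t=1}^n|g(Y_{t,n})-\hat G_h^-(t/n)|^2w(t/n).
\]
Let $\hat h$ be a measurable minimizer of $CV$ over a compact interval $H_n\subset(0,\bar h]$. This is the selector of \cite{DR}. We are interested in the statement
\begin{equation}\label{opt}
\frac{d_M(\hat h)}{\inf_{h\in H_n}d_M(h)}\longrightarrow1 .
\end{equation}
With $\beta_h(u):=\int K(x)G(u+hx)\dd x-G(u)$, put
\[
B(h):=\int|\beta_h|^2w,\qquad V:=\int(\tr\Sigma)\,w,\qquad R_n(h):=B(h)+\frac{\sigma_K^2V}{nh}.
\]

\begin{assumption}[Non-degeneracy]\label{ass_nd}
It holds that $V>0$ and $\inf_{0<h\le\bar h}B(h)/h^4>0$.
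\end{assumption}

\begin{theorem}[Asymptotic optimality under second moments]\label{thm_main}
Let Assumption \ref{ass_ls} hold with $q=2M$, and let Assumption \ref{ass_nd} hold. Let $\alpha>1/10$, or let $\alpha$ be arbitrary and $G'$ Lipschitz continuous. Let $H_n=[\uh_n,\bar h]$ with $n^{1-\alpha}\uh_n\to\infty$.
\begin{enumerate}
\item[(i)] If $\sum_k\delta_{2M}(k)<\infty$, then \eqref{opt} holds in probability.
\item[(ii)] If $\sum_k\delta_{2M}(k)^{2/3}<\infty$, then \eqref{opt} holds almost surely under any one of the following conditions:
\begin{enumerate}
\item[(a)] $w$ is Lipschitz continuous;
\item[(b)] $G'$ is H\"older continuous with an exponent larger than $1/2$;
\item[(c)] for every $q$, Assumption \ref{ass_ls} holds and $\sum_k\delta_q(k)<\infty$.
\end{enumerate}
\end{enumerate}
If $\uh_n=o(n^{-1/3})$, both statements remain true with the infimum in \eqref{opt} taken over all $h\in(0,\bar h]$.
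\end{theorem}

\begin{remark}\leavevmode
\begin{itemize}
\item \emph{Assumption \ref{ass_nd}.} Suppose that $G$ is not affine on some open interval $U$ with $\inf_Uw>0$. Choose $\varphi\in C_c^\infty(U)$ with $\int G\varphi''\ne0$. Then $\int\beta_h\varphi=\frac12\mu_Kh^2\int G\varphi''+o(h^2)$, so $B(h)\ge ch^4$ for small $h$. By continuity this extends to $(0,\bar h]$ unless $B$ has a zero there, that is, unless a fixed bandwidth attains the parametric rate.
\item \emph{Tuning parameters.} The choice $\alpha=1/2$, $\uh_n=n^{-2/5}$ with a Lipschitz weight satisfies all conditions on $\alpha$, $\uh_n$ and $w$, whatever the smoothness of $G$ and the decay of the dependence.
\item \emph{ARCH errors.} Let $X_{t,n}=G(t/n)+e_t$ with $G$ Lipschitz and $e_t=\zeta_t(a_0+a_1e_{t-1}^2)^{1/2}$, where $\E\zeta_0=0$, $\E\zeta_0^2=1$, $a_0>0$ and $0\le a_1<1$. Then $\delta_2(k)=O(a_1^{k/2})$. The moment and dependence conditions therefore hold on the whole range of finite variance. For Gaussian $\zeta_t$, the results of \cite{BGL} require $a_1<0.163$.
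\end{itemize}
\end{remark}

If all moments exist, the condition on $B$ can be exchanged for a shrinking range of bandwidths.

\begin{theorem}[Arbitrary curves]\label{thm_deg}
Suppose that $V>0$, that $\sum_k\delta_{2M}(k)^{2/3}<\infty$, and that condition (c) holds. Let $H_n=[\uh_n,\bar h_n]$ with $n^{1-\alpha}\uh_n\to\infty$, $n^{1-4\alpha}\bar h_n^3\to0$ and $\bar h_n\le n^{-\tau}$ for some $\tau\in(0,1)$. Then \eqref{opt} holds almost surely.
\end{theorem}

The range $[n^{-1+\alpha+\tau},n^{\min\{2\alpha-1,0\}-\tau}]$ of \cite{DR} satisfies these conditions. Hence Theorem \ref{thm_deg} contains \cite[Theorem 3.1]{DR}, with $\kappa>3/2$ in place of $\kappa>3$. Symmetry of $K$ and $V>0$ are not listed in that theorem, but its proof uses them through the expansion of the mean squared error.

\begin{corollary}\label{cor}
In Theorem \ref{thm_main}, let $G$ be twice continuously differentiable and $\uh_n=o(n^{-1/5})$. Then $\hat h/h_{opt}\to1$ in the respective mode of convergence, where
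\[
h_{opt}=\Big(\frac{\sigma_K^2V}{\mu_K^2\int|G''|^2w}\Big)^{1/5}n^{-1/5}.
\]
\end{corollary}

\subsection{Sharpness of the dependence conditions}

If $\delta_{2M}(k)=O(k^{-\kappa})$, the two parts of Theorem \ref{thm_main} require $\kappa>1$ and $\kappa>3/2$. Both exponents are best possible, even for a smooth trend.

\begin{theorem}[Counterexamples]\label{thm_sharp}
Let $d=M=1$, $g(x)=x_0$, $G(u)=u^2$ and $K(x)=\frac32(1-4x^2)_+$. Let $w$ be Lipschitz with $\one_{[1/4,3/4]}\le w\le\one_{[1/8,7/8]}$, and take $\alpha=1/4$ and $H_n=[n^{-2/3},1/8]$.
\begin{enumerate}
\item[(i)] There is a Gaussian process which satisfies Assumption \ref{ass_ls} and $\delta_q(k)=O(k^{-1})$ for every $q$, and for which the ratio in \eqref{opt} tends to infinity almost surely.
\item[(ii)] For every $\kappa\in(1,3/2)$ there is a process which satisfies the assumptions of Theorem \ref{thm_main}(i) and $\delta_2(k)=O(k^{-\kappa})$, and for which the ratio in \eqref{opt} is unbounded with positive probability.
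\end{enumerate}
\end{theorem}

\section{Conclusion}\label{sec4}

We have shown that cross validation with a gap is asymptotically optimal for local moment estimators with finite variance. The critical decay exponent of the dependence measure is $1$ for convergence in probability and $3/2$ for almost sure convergence. The difference comes from the time variation of the noise. As $n$ grows, one observation passes through many rescaled time points, and the almost sure statement has to cope with the worst of them.

We have not decided the boundary case $\kappa=3/2$. Nor have we decided whether almost sure optimality holds under second moments when $w$ has jumps and $G$ is merely Lipschitz. Local bandwidth selection is not treated here.

\section{Appendix}\label{sec5}

Constants $c,C>0$ do not depend on $n$ or $h$ and may change from line to line. Asymptotic statements are uniform in $h\in H_n$. Put
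\[
b=nh,\qquad \ell=n^{-\alpha}b,\qquad \gamma'=\gamma-\bar h/2,\qquad I_n=\{t\in\Z:\gamma'n\le t\le n\}.
\]
Only observations with $t\in I_n$ enter $d_M$ and $CV$. We extend $w$ by zero and $G$ to a bounded Lipschitz function on $\R$; that $G$ is Lipschitz is shown below. Sequences indexed by $I_n$ are extended by zero. For finitely supported sequences let $\langle y,z\rangle_n=\frac1n\sum_t\langle y_t,z_t\rangle$, $\en{y}^2=\langle y,y\rangle_n$ and $wy=(w(t/n)y_t)_t$. With $k_h=b^{-1}\sum_jK^{(n)}(j/b)$ and $p_j(h)=K^{(n)}(j/b)/(bk_h)$, define
\begin{gather*}
S_hy(u)=\frac1b\sum_tK\Big(\frac{t-nu}b\Big)y_t,\qquad (S_h^-y)_t=\sum_jp_j(h)y_{t+j},\\
\beta_h^-(t)=\sum_jp_j(h)\{G((t+j)/n)-G(t/n)\}.
\end{gather*}

A \emph{field} is a family $y_t(u)=f(\sF_t,u)$ of centered, square integrable vectors with $\|y_0(u)-y_0(v)\|_2\le D_y|u-v|$. For a field put $y^n=(y_t(t/n))_{t\in I_n}$ and $\theta^y(k)=\sup_u\|L_0y_k(u)\|_2$, and let
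\[
\Delta(y)=\sum_k\theta^y(k),\qquad \Delta^*(y)=\Delta(y)+D_y^{1/2}\Big(\sum_k\theta^y(k)^{2/3}\Big)^{3/4}.
\]
The martingale decomposition $y_t=\sum_{k\ge0}\E[L_{t-k}y_t\mid\sF_{t-k}]$ and Burkholder's inequality give the usual bound (cf.\ \cite{Wu})
\begin{equation}\label{burk}
\Big\|\sum_t\langle f_t,y_t(u_t)\rangle\Big\|_p\le C_p\Big(\sum_t|f_t|^2\Big)^{1/2}\sum_k\sup_u\|L_0y_k(u)\|_p
\end{equation}
for $p\ge2$ and deterministic $f_t,u_t$. Let $V(y)$ be defined like $V$, with the long-run variance of $y$. The trace of this variance is $\lim_mm^{-1}\|\sum_{t=1}^my_t(u)\|_2^2$. Hence $V(\cdot)^{1/2}$ is a seminorm, and it is bounded by $C\Delta(\cdot)$.

By H\"older's inequality, $\|g(A)-g(A')\|_{q/M}\le C\sum_i\chi_i\|A_i-A_i'\|_q$ for random sequences whose coordinates are bounded in $L^q$. Thus $G$ is Lipschitz, and $e_t(u):=g(\tilde Y_t(u))-G(u)$ is a field with
\begin{equation}\label{dep}
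\sup_u\|e_k(u)-e_k^*(u)\|_{q/M}\le C\sum_{i=0}^k\chi_i\delta_q(k-i).
\end{equation}
Since $\sum\chi_i^{2/3}<\infty$, the left side inherits from $\delta_q$ both summability and summability of the power $2/3$. Write $g(Y_{t,n})=G(t/n)+e^n_t+r^n_t$. For $t\in I_n$,
\begin{equation}\label{rem}
\|r^n_t\|_2\le\frac Cn\sum_i(1+i)\chi_i+C\sum_{i\ge t}\chi_i\le\frac Cn .
\end{equation}

\subsection{Proof of Theorems \ref{thm_main} and \ref{thm_deg}}

We assume $V>0$ and Assumption \ref{ass_ls} with $q=2M$. Let $\uh_n=\min H_n$. We use the following conditions.
\begin{itemize}
\item[(C1)] $n\uh_n\to\infty$, and $R_n(h)\ge cn^{-1+\tau}$ on $H_n$ for some $\tau\in(0,1)$.
\item[(C2)] $n^{1-\alpha}\uh_n\to\infty$. Moreover, either $n^{-4\alpha}h^2=o(R_n(h))$, or $G'$ is Lipschitz and $n^{-6\alpha}h^4=o(R_n(h))$.
\end{itemize}
Let $h_0$ minimize $R_n$ over $H_n$, and define
\begin{gather*}
\sD_h(y)=\int|\beta_h+S_hy|^2w,\qquad Q_h(y)=\en{\sqrt w(\beta_h^-+S_h^-y)}^2-2\langle wy,S_h^-y\rangle_n,\\
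\Lambda_n(y)=\sup_{h\in H_n}\frac{|\langle wy,\beta_h^--\beta_{h_0}^-\rangle_n|}{R_n(h)} .
\end{gather*}
Expanding the square shows that, with a random variable $\Gamma_n$ which does not depend on $h$,
\begin{equation}\label{cvdec}
CV(h)=\Gamma_n+Q_h(e^n+r^n)-2\langle w(e^n+r^n),\beta_h^--\beta_{h_0}^-\rangle_n .
\end{equation}

\begin{proposition}[Quadratic terms]\label{prop_Q}
Under (C1), $d_M(h)/R_n(h)\to1$. Under (C1) and (C2), $Q_h(e^n+r^n)/R_n(h)\to1$. The uniform convergence holds in probability if $\sum\delta_{2M}(k)<\infty$, and almost surely if $\sum\delta_{2M}(k)^{2/3}<\infty$.
\end{proposition}

\begin{proposition}[Linear term]\label{prop_L}
Assume (C1) and (C2). Then $\Lambda_n(e^n+r^n)\to0$
\begin{enumerate}
\item[(i)] almost surely under (c);
\item[(ii)] in probability under Assumption \ref{ass_nd} if $\sum\delta_{2M}(k)<\infty$;
\item[(iii)] almost surely under Assumption \ref{ass_nd} and (a) or (b), if $\sum\delta_{2M}(k)^{2/3}<\infty$.
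\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorems \ref{thm_main} and \ref{thm_deg} and of Corollary \ref{cor}]
Under Assumption \ref{ass_nd} we have $R_n(h)\ge c(h^4+1/(nh))$. The substitution $h=n^{-1/5}x$ gives
\begin{equation}\label{hs}
h^s\le Cn^{(4-s)/5}R_n(h),\qquad 0\le s\le4 .
\end{equation}
The cases $s=0,2,4$ yield (C1) with $\tau=1/5$, and (C2). In Theorem \ref{thm_deg} both conditions follow from $R_n(h)\ge c/(nh)$. By \eqref{cvdec} and the two propositions,
\begin{equation}\label{unif}
d_M(h)=R_n(h)(1+o(1)),\qquad CV(h)=\Gamma_n+R_n(h)(1+o(1)),
\end{equation}
in the stated mode of convergence. Hence $R_n(\hat h)/R_n(h_0)\to1$, and \eqref{opt} follows.

In Corollary \ref{cor}, $R_n(\hat h)\to0$ forces $\hat h\to0$. Moreover $B(h)\sim\frac14\mu_K^2h^4\int|G''|^2w$ as $h\to0$. So $R_n(\hat h)/R_n(h_0)\to1$ implies $\hat h/h_{opt}\to1$.

It remains to exclude $h<\uh_n$ when $\uh_n=o(n^{-1/3})$. Since $B(h)\le Ch^2$, we have $R_n(h_0)\le R_n(n^{-1/3})\le Cn^{-2/3}$. The first part of Proposition \ref{prop_Q} also applies to the range $[n^{-1}\log n,\bar h]$. It shows that $n^{2/3}d_M(h)\to\infty$ uniformly for $n^{-1}\log n\le h\le\uh_n$.

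Now let $h\le n^{-1}\log n$ and $h_1=n^{-1/2}$. The function $w$ has only countably many discontinuities and $V>0$. So there are an open interval $U$ with $\inf_Uw>0$ and a compact interval $U'\subset U$ with $\int_{U'}\tr\Sigma>0$. By Jensen's inequality,
\[
\int_{U'}|K_{h_1}*(\hat G_h-G)|^2\le Cd_M(h).
\]
The function $K_{h_1}*K_h-K_{h_1}$ is bounded by $Ch/h_1^2$ and vanishes outside $[-h_1,h_1]$, and $|K_{h_1}*G-G|\le Ch_1$. Therefore $K_{h_1}*(\hat G_h-G)$ and $\hat G_{h_1}-G$ differ in $L^2(U')$ by at most
\[
Cn^{-1/2}\log n\,(1+\en{e^n+r^n}).
\]
The last factor is bounded in the stated mode by \eqref{rem} and Lemmas \ref{lem_N}(i) and \ref{lem_max} below. Proposition \ref{prop_Q}, with weight $\one_{U'}$ and range $\{h_1\}$, gives $\int_{U'}|\hat G_{h_1}-G|^2\ge cn^{-1/2}$. Hence $d_M(h)\ge cn^{-1/2}$ for all these $h$, with probability tending to one or eventually almost surely, respectively.
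\end{proof}

The two propositions are proved in Section \ref{sec_props}, after the necessary inequalities.

\subsection{Proof of Theorem \ref{thm_sym}}

The argument follows the pointwise form of the proof in \cite{IHV}, which is credited there to J.~Liu. We replace the discrete cube by a general product space and retain one half of the semigroup on the right-hand side.

\begin{proof}
Let $f=\sum_Sf_S$ be the orthogonal Hoeffding decomposition over finite sets $S\subset\Z$. Then $L_jf=\sum_{S\ni j}f_S$ and $T_\rho f=\sum_S\rho^{|S|}f_S$. Since $l\rho^{2l}\le(1-\rho)^{-1}$ for all $l\ge0$, we obtain \eqref{smooth}.

Suppose that $f$ depends on finitely many $\zeta_j$. Comparing the components $f_S$ gives
\[
f-\E f=\int_0^1\frac2\rho\sum_jT_\rho(L_jT_\rho f)\dd\rho .
\]
The function $\varphi=L_jT_\rho f$ has mean zero in its $j$th argument, so $\E[(1-\eta_j)\varphi(\zeta^\eta)\mid\zeta]=0$. Thus $\E[(\eta_j-\rho)\varphi(\zeta^\eta)\mid\zeta]=(1-\rho)T_\rho\varphi$, and
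\[
f-\E f=2\int_0^1\E\Big[\sum_j\xi_j\,(L_jT_\rho f)(\zeta^\eta)\Bigm|\zeta\Big]\frac{\dd\rho}{\sqrt{\rho(1-\rho)}} .
\]
Apply this to $y$ and use Jensen's inequality. The pair $(\eta,\zeta^\eta)$ has the law of $(\eta,\zeta)$, and the $\xi_j$ are independent and centered. The classical symmetrization inequality, applied conditionally on $\zeta$, therefore gives
\[
\E N(y)\le4\int_0^1\E N\Big(\sum_j\omega_j\xi_jL_jT_\rho y\Big)\frac{\dd\rho}{\sqrt{\rho(1-\rho)}} .
\]
In the $i$th coordinate only $j=t_i-k$ with $k\ge0$ contribute. Use the triangle inequality in $k$, and shift the i.i.d.\ sequence $(\omega_j,\xi_j)$ by $k$. This proves \eqref{sym} if $y$ depends on finitely many $\zeta_j$.

In general, apply the result to $\E[y\mid\zeta_j,\,j\ge-J]$. This conditional expectation commutes with all $L_jT_\rho$, so by Jensen's inequality it does not increase the right side of \eqref{sym}. Finally let $J\to\infty$.
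\end{proof}

\subsection{Maximal inequalities}

Let $\hat K(\lambda)=\int K(x)e^{-i\lambda x}\dd x$, and put
\[
\phi(\lambda)=|\hat K(\lambda)|+\frac1{1+\lambda^2},\qquad \Phi(x)=\int\phi(\lambda)e^{i\lambda x}\dd\lambda .
\]
Both $K$ and $xK(x)$ are Lipschitz with compact support. Hence $(1+|\lambda|)\phi$ and $(1+|\lambda|)\phi'$ are in $L^2$. By Plancherel's theorem, $(1+|x|)\Phi$ and $(1+|x|)\Phi'$ are in $L^2$. In particular $\Phi$ and $\Phi'$ are integrable, so $\sum_{j\in\Z}\sup_{[j,j+1]}|\Phi|<\infty$.

For a finitely supported sequence $y$ write $\hat y(\lambda)=\sum_ty_te^{it\lambda}$. With $\bar b_n=n^{1-\tau}$ and $\tau$ from (C1), define the seminorms
\begin{gather*}
[y]_b^2=\int\phi(\lambda)|\hat y(\lambda/b)|^2\dd\lambda=\sum_{s,t}\Phi\Big(\frac{s-t}b\Big)\langle y_s,y_t\rangle,\\
N_n(y)=\max_m\,\sup_{b\ge1}\frac{[(y_t\one_{\{t\le m\}})_t]_b}{\sqrt{n(1+b/\bar b_n)}} .
\end{gather*}

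\begin{lemma}\label{lem_N}
Let $y,z,a$ be finitely supported sequences of vectors, and let $x_t\in\R$.
\begin{enumerate}
\item[(i)] $N_n(wy)\le CN_n(y)$ and $c\en{y}\le N_n(y)\le C\bar b_n^{1/2}\en{y}$.
\item[(ii)] $N_n((x_ta_t)_t)^2\le Cn^{-1}\big(\sum_tx_t^2\big)\max_I\sum_{t\in I}|a_t|^2$, where $I$ runs over the intervals of length $\bar b_n$.
\item[(iii)] Under (C1), $\int|S_hy|^2\le CR_n(h)N_n(y)^2$. Under (C1) and (C2),
\[
\en{S_h^-y}^2\le CR_n(h)N_n(y)^2,\qquad|\langle z,S_h^-y\rangle_n|\le CR_n(h)N_n(y)N_n(z).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Since $2|x_sx_t\langle a_s,a_t\rangle|\le x_s^2|a_t|^2+x_t^2|a_s|^2$, we have
\begin{equation}\label{schur}
[(x_ta_t)_t]_b^2\le\sum_sx_s^2\sum_t\Big|\Phi\Big(\frac{s-t}b\Big)\Big||a_t|^2\le C\sum_sx_s^2\,\max_{|I|=b}\sum_{t\in I}|a_t|^2 .
\end{equation}
An interval of length $b$ is covered by at most $1+b/\bar b_n$ intervals of length $\bar b_n$. This proves (ii). Taking unit vectors $a_t$ gives the upper bound in (i). The lower bound is Parseval's identity at $b=1$. The bound for $wy$ follows by summation by parts.

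For (iii), note that $(1+b/\bar b_n)/b\le CR_n(h)$ by (C1). By Plancherel's theorem and $|\hat K|\le1$, we have $\int|S_hy|^2\le[y]_b^2/(2\pi nb)$. This is the first claim.

Let $J$ be the continuous function which equals one for $|x|\le1-\varepsilon$, vanishes for $|x|\ge1$, and is linear in between. Then $|\hat J|\le C\phi$, and
\[
K^{(n)}(j/b)=K(j/b)-K(n^{-\alpha})J(j/\ell)-W_j,\qquad W_j=\{K(j/b)-K(n^{-\alpha})\}\one_{\{|j|\le\ell\}}.
\]
By Fourier inversion and the Cauchy--Schwarz inequality, the bilinear forms generated by the first two terms are bounded by $C[y]_b[z]_b$ and $C[y]_\ell[z]_\ell$. The sequence $W$ has supremum and total variation $O(n^{-\alpha})$. For large $n$ we have $\ell\ge1$, and so for $|\lambda|\le\pi$,
\[
|\hat W(\lambda)|\le Cn^{-\alpha}\min\{\ell,1/|\lambda|\}\le Cn^{-\alpha}\sum_{i:\,1\le2^i\le\ell}2^i\phi(2^i\lambda).
\]
The form generated by $W$ is thus at most $Cn^{-\alpha}\sum_i[y]_{2^i}[z]_{2^i}$. Since $n^{-\alpha}\log n\le C$ and $k_h\to1$,
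\[
|\langle z,S_h^-y\rangle_n|\le\frac C{nb}\,\sup_{1\le b'\le b}[y]_{b'}\sup_{1\le b'\le b}[z]_{b'} .
\]
This gives the last claim. For the remaining one take $z=S_h^-y$ and use $[z]_{b'}^2\le Cnb\en{z}^2$, which follows from \eqref{schur}.
\end{proof}

\begin{lemma}[Random signs]\label{lem_rad}
For deterministic $a_t$ it holds that $\E N_n((\omega_ta_t)_t)^2\le Cn^{-1}\sum_t|a_t|^2$.
\end{lemma}

\begin{proof}
Put $A=\sum|a_t|^2$. By L\'evy's maximal inequality it suffices to show $\E\sup_b[(\omega_ta_t)_t]_b^2\le CA$. Write $\Phi(x)=\Phi(0)e^{-|x|}+\Psi(x)$ and treat the two terms separately.

Let $U_i$ be i.i.d.\ standard exponential variables, independent of $\omega$. For fixed $U$, let $\mathcal G_b$ be generated by the products $\omega_i\omega_{i+1}$ with $U_i>1/b$. These $\sigma$-fields increase with $b$. The products $\omega_i\omega_{i+1}$ are independent signs, and $\omega_s\omega_t=\prod_{s\le i<t}\omega_i\omega_{i+1}$ for $s<t$. Therefore
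\[
\sum_{s,t}e^{-|s-t|/b}\omega_s\omega_t\langle a_s,a_t\rangle=\E_U\,\E_\omega\Big[\Big|\sum_t\omega_ta_t\Big|^2\Bigm|\mathcal G_b\Big].
\]
By Doob's inequality and $\E|\sum\omega_ta_t|^4\le3A^2$, the supremum over $b$ has expectation at most $CA$.

Next, $\Psi(0)=0$ and $|\Psi(x)|\le\|\Psi'\|_{L^2}|x|^{1/2}$. The integrability properties of $\Phi$ then give $C_\Psi:=\int_0^\infty(\Psi^2+x^2\Psi'^2)\dd x/x<\infty$. The function $P(b)=\sum_{s\ne t}\Psi((s-t)/b)\omega_s\omega_t\langle a_s,a_t\rangle$ is locally absolutely continuous and tends to zero as $b\to0$. By orthogonality of the products $\omega_s\omega_t$, $s<t$,
\[
\E\sup_bP(b)^2\le\int_0^\infty\E\{P(b)^2+b^2P'(b)^2\}\frac{\dd b}b\le2C_\Psi A^2 .\qedhere
\]
\end{proof}

Below, $\nu$ runs through $2,4,8,\dots$. The next proof is a stationary version of the classical argument for the Marcinkiewicz integral (cf.\ \cite[Chapter I]{St}).

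\begin{lemma}\label{lem_erg}
Let $x_t\ge0$ be stationary and integrable. Put $s_\nu=\nu^{-1}\max_{|I|=\bar b_\nu}\sum_{t\in I\cap[1,\nu]}x_t$ and
\[
x^*=\sup_\nu\frac1\nu\sum_{t=1}^\nu x_t+\Big(\sum_\nu s_\nu^2\Big)^{1/2}.
\]
Then $\E\sqrt{x^*}\le C\sqrt{\E x_0}$.
\end{lemma}

\begin{proof}
Fix $v>0$. Let $\mathcal T$ be the set of $t\in\Z$ such that the average of $x$ over every integer interval containing $t$ is at most $v$. The maximal ergodic theorem, applied in both time directions, gives $\Pb(0\notin\mathcal T)\le4\E x_0/v$. Let $\varrho(t)$ be the distance from $t$ to $\mathcal T$.

Suppose that $0\in\mathcal T$. Then the first term of $x^*$ is at most $2v$. Enlarging an interval until it meets $\mathcal T$ gives $s_\nu\le v(2\bar b_\nu+\max_{1\le t\le\nu}\varrho(t))/\nu$. Since $\varrho(0)=0$ and $\varrho$ changes by at most one in each step, $\max_{1\le t\le\nu}\varrho(t)^2\le2\sum_{t=1}^\nu\varrho(t)$. Hence
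\[
\sum_\nu s_\nu^2\le Cv^2\Big(1+\sum_{t\ge1}\frac{\varrho(t)}{t^2}\Big).
\]
Now use stationarity and the fact that $-t\in\mathcal T$ implies $t\ge\varrho(0)$:
\[
\E\Big[\one_{\{0\in\mathcal T\}}\sum_{t\ge1}\frac{\varrho(t)}{t^2}\Big]=\E\sum_{t\ge1}\one_{\{-t\in\mathcal T\}}\frac{\varrho(0)}{t^2}\le2\Pb(0\notin\mathcal T).
\]
Markov's inequality yields $\Pb(x^*>Cv)\le C\E x_0/v$. Integrating this tail bound proves the claim.
\end{proof}

\begin{lemma}[Maximal inequalities]\label{lem_max}
Let $y$ be a field. With a constant which does not depend on $y$,
\begin{enumerate}
\item[(i)] $\E N_n(y^n)\le C\Delta(y)$,
\item[(ii)] $\E\sup_nN_n(y^n)\le C\Delta^*(y)$.
\item[(iii)] Let $\Delta^*(y)<\infty$. Let $\mathcal A_n$ be a set of at most $n^C$ deterministic sequences whose entries are bounded by $Cn^{1/2-\tau'}$, where $\tau'>0$. Then $\max_{f\in\mathcal A_n}|\langle y^n,f\rangle_n|\to0$ almost surely.
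\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{transfer} and Lemma \ref{lem_rad}.

\emph{Step 1: Envelopes.} A Lipschitz map into a Hilbert space is the integral of its derivative. Thus $y_t(u)=y_t(0)+\int_0^u\dot y_t(v)\dd v$ with $\|\dot y_t(v)\|_2\le D_y$. Fix $k$ and $\rho$, and put $a_t=L_{t-k}T_\rho y_t$ and $\dot a_t=L_{t-k}T_\rho\dot y_t$. We choose versions such that $a_t(\cdot)$ is absolutely continuous with derivative $\dot a_t$. This does not affect the countably many values $a_t(t/n)$. Let $\theta_k=\theta^y(k)$ and $\dot\theta_k^2=\int_0^1\|\dot a_0(u)\|_2^2\dd u$. By \eqref{smooth}, $\sum_k\dot\theta_k^2\le D_y^2/(1-\rho)$.

Lags with $\theta_k=0$ contribute nothing. For the others put $l=1+\dot\theta_k/\theta_k$ and
\[
x_t=\xi_t^2\int_0^1\big(l\,|a_t(u)|^2+l^{-1}|\dot a_t(u)|^2\big)\dd u .
\]
This sequence is stationary, and $\E x_0\le\theta_k^2+2\theta_k\dot\theta_k$. H\"older's inequality gives
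\[
\sum_k(\theta_k\dot\theta_k)^{1/2}\le\Big(\sum_k\theta_k^{2/3}\Big)^{3/4}D_y^{1/2}(1-\rho)^{-1/4}.
\]
Since $\rho^{-1/2}(1-\rho)^{-3/4}$ is integrable,
\begin{equation}\label{env}
\sum_k\int_0^1\sqrt{\E x_0}\,\frac{\dd\rho}{\sqrt{\rho(1-\rho)}}\le C\Delta^*(y).
\end{equation}
For a seminorm $N$ and an absolutely continuous $Z$ on an interval of length one,
\begin{equation}\label{sob}
\sup N(Z)^2\le\int N(Z)^2+2\int N(Z)N(Z')\le2\int\big(l\,N(Z)^2+l^{-1}N(Z')^2\big).
\end{equation}
In particular, $\sup_u|\xi_ta_t(u)|^2\le2x_t$.

\emph{Step 2: Proof of (ii).} Apply \eqref{sym} to the variables $y_t(t/n)$, $t\in I_n$, $n\le n_0$, with the seminorm $\max_{n\le n_0}N_n$, and let $n_0\to\infty$. By \eqref{env} it suffices to prove
\begin{equation}\label{goal}
\E\sup_nN_n\big((\omega_t\xi_ta_t(t/n))_{t\in I_n}\big)\le C\sqrt{\E x_0}.
\end{equation}
Extend $a_t$ to $[0,2]$ by reflection at $1$. Put
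\[
Z_\nu(v)=\big(\omega_t\xi_ta_t(vt/\nu)\big)_{\gamma'\nu/2\le t\le\nu},\qquad \Omega_\nu=\sup_{1\le v\le2}N_\nu(Z_\nu(v)).
\]
For $\nu/2\le n<\nu$ we have $N_n\le\sqrt2N_\nu$, and restriction to an interval at most doubles $N_\nu$. Taking $v=\nu/n$ shows that the $n$th term in \eqref{goal} is at most $C\Omega_\nu$.

By \eqref{sob}, Lemma \ref{lem_rad} and the substitution $u=vt/\nu$,
\[
\E_\omega\Omega_\nu^2\le\frac C\nu\sum_{t=1}^\nu x_t .
\]
As a function of $\omega\in\R^\nu$, $\Omega_\nu$ is a seminorm. By Lemma \ref{lem_N}(ii) it is bounded by $\sigma|\omega|$ with $\sigma^2=Cs_\nu$, where $s_\nu$ is as in Lemma \ref{lem_erg}. Talagrand's inequality \cite[Theorem 4.7]{LT} states that such a seminorm of uniform signs deviates from its median by more than $v$ with probability at most $4\exp(-v^2/(8\sigma^2))$. The fourth moment of this deviation is therefore at most $Cs_\nu^2$. Consequently
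\[
\E_\omega\sup_\nu\Omega_\nu\le2\sup_\nu\E_\omega\Omega_\nu+C\Big(\sum_\nu s_\nu^2\Big)^{1/4}\le C\sqrt{x^*},
\]
and Lemma \ref{lem_erg} gives \eqref{goal}.

\emph{Step 3: Proof of (iii).} Apply \eqref{sym} to the maximum of $|\langle y^n,f\rangle_n|$ over $\nu/2\le n<\nu$ and $f\in\mathcal A_n$. Conditionally on $\zeta$ and $\eta$, the right side involves a maximum of at most $\nu^C$ sums with random signs. By Step 1, each sum has variance at most $C\nu^{-1-2\tau'}\sum_{t\le\nu}x_t$. The sub-Gaussian maximal inequality and \eqref{env} bound the expected maximum by $C\nu^{-\tau'}\sqrt{\log\nu}\,\Delta^*(y)$. This is summable over $\nu$.
\end{proof}

\subsection{Proof of Propositions \ref{prop_Q} and \ref{prop_L}}\label{sec_props}

\begin{lemma}[Bias]\label{lem_bias}
Under (C1), $|d_M(h)^{1/2}-\sD_h(e^n+r^n)^{1/2}|\le C/b$. Under (C1) and (C2),
\[
|\beta_h^-(t)|\le Ch,\qquad|\partial_h\beta_h^-(t)|\le C,\qquad\en{\sqrt w\beta_h^-}^2=B(h)+o(R_n(h)).
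\]
\end{lemma}

\begin{proof}
A Riemann sum with mesh $1/b$ differs from the integral by at most $1/b$ times the total variation of the integrand. This gives the first claim, and also $k_h=1+O(n^{-\alpha}+1/b)$. The bound on $\beta_h^-$ holds because $G$ is Lipschitz. Since $|xK^{(n)\prime}(x)|\le C$, we have $\sum_j|\partial_hp_j(h)|\le C/h$, and the bound on the derivative follows.

The function $x\mapsto K(x)\{G(u+hx)-G(u)\}$ has total variation $O(h)$. The difference $K(j/b)-K^{(n)}(j/b)$ is bounded and vanishes for $|j|>\ell$. Hence
\[
k_h\beta_h^-(t)=\beta_h(t/n)+O(n^{-1}+n^{-2\alpha}h).
\]
If $G'$ is Lipschitz, pairing $j$ with $-j$ improves the last term to $n^{-3\alpha}h^2$ on the support of $w$. By (C1) and (C2) the error is $o(R_n(h)^{1/2})$. Finally, $w|\beta_h|^2$ has bounded total variation, so its Riemann sum with mesh $1/n$ equals $B(h)+O(1/n)$.
\end{proof}

We shall repeatedly replace $H_n$ by a grid. After division by $R_n(h)$, the expressions below are polynomials of degree at most two in $y^n$. Their coefficients are Lipschitz in $h$, with constants bounded by a power of $n$. A grid of $n^C$ points therefore approximates the supremum over $H_n$ up to $n^{-2}(1+\en{y^n}^2)$. These errors have summable expectations and so tend to zero almost surely.

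Let $\psi_m$ be the projection onto the ball of radius $m$ in $\R^d$. Define the fields
\[
e^{(m)}_t(u)=\E[\psi_m(e_t(u))\mid\zeta_{t-m},\dots,\zeta_t]-\E\psi_m(e_t(u)),\qquad z^{(m)}=e-e^{(m)} .
\]
The field $e^{(m)}$ is bounded and $m$-dependent, and its Lipschitz constant is at most $D_e$. Pointwise convergence and equicontinuity give $\sup_u\|z_0^{(m)}(u)\|_2\to0$. Hence $\theta^{z^{(m)}}(k)\to0$ for each $k$. Moreover $\theta^{z^{(m)}}(k)\le2\sup_u\|e_k(u)-e_k^*(u)\|_2$. By \eqref{dep} and dominated convergence, as $m\to\infty$,
\begin{equation}\label{approx}
\Delta(z^{(m)})\to0\ \text{ if }\sum_k\delta_{2M}(k)<\infty,\qquad\Delta^*(z^{(m)})\to0\ \text{ if }\sum_k\delta_{2M}(k)^{2/3}<\infty .
\end{equation}
In both cases $V(e^{(m)})\to V$. By \eqref{rem}, $\sum_n\bar b_n\E\en{r^n}^2<\infty$. Thus, by Lemma \ref{lem_N}(i),
\begin{equation}\label{rsmall}
\bar b_n\en{r^n}^2\to0\quad\text{and}\quad N_n(r^n)\to0\qquad\text{a.s.}
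\end{equation}

\begin{lemma}[Bounded $m$-dependent noise]\label{lem_nice}
Fix $m$ and let $y=e^{(m)}$. Under (C1), almost surely
\[
\sD_h(y^n)=B(h)+\sigma_K^2V(y)/b+o(R_n(h)).
\]
Under (C1) and (C2) the same expansion holds for $Q_h(y^n)$.
\end{lemma}

\begin{proof}
Write $y_t=y_t(t/n)$. If $s/n$ and $t/n$ are within $h$ of $u$, then $\E\langle y_s,y_t\rangle=\E\langle y_s(u),y_t(u)\rangle+O(h)$. Both expectations vanish for $|s-t|>m$. For $|j|\le m$,
\[
\frac1b\sum_tK\Big(\frac{t-nu}b\Big)K\Big(\frac{t+j-nu}b\Big)=\sigma_K^2+O(1/b).
\]
Hence $\E\sD_h(y^n)=B(h)+\sigma_K^2V(y)/b+O(n^{-1}+b^{-2})$, and the error is $o(R_n(h))$.

The kernels $K^{(n)}$ have uniformly bounded variation, and $\int(K^{(n)})^2\to\sigma_K^2$. The long-run variance of $y$ is continuous in $u$. So the same calculation applies to $S_h^-$. Furthermore $\E\langle wy^n,S_h^-y^n\rangle_n=0$ as soon as $(1-\varepsilon)\ell>m$. With Lemma \ref{lem_bias} we obtain the expansion for $\E Q_h(y^n)$.

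Up to a constant, both $\sD_h$ and $Q_h$ have the form $\sum_t\langle f_t,y_t\rangle+\sum_{s\le t}q_{st}\langle y_s,y_t\rangle$. By the Cauchy--Schwarz inequality, $\sum|f_t|^2\le CR_n(h)/n$. Also $|q_{st}|\le C/(nb)$, and $q_{st}=0$ for $t-s>b$, so $\sum q_{st}^2\le CR_n(h)/n$.

The linear form is bounded in $L^p$ by \eqref{burk}. The same inequality applies to the centered terms of the quadratic form with a fixed lag $t-s\le m$. For the other terms let $t$ run through one residue class modulo $m+1$. Then $\langle y_t,\sum_{s<t-m}q_{st}y_s\rangle$ are martingale differences, and we use Burkholder's inequality followed by \eqref{burk}. Altogether, the centered variables have $L^p$-norm at most
\[
C_{p,m}(R_n(h)/n)^{1/2}\le C_{p,m}n^{-\tau/2}R_n(h)
\]
for every $p$. Markov's inequality on a grid and the Borel--Cantelli lemma complete the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_Q}]
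By Lemmas \ref{lem_N} and \ref{lem_bias}, any two sequences $y,y'$ satisfy
\[
|Q_h(y)-Q_h(y')|\le CR_n(h)\,\{1+N_n(y)+N_n(y')\}\,N_n(y-y'),
\]
and the same bound holds for $\sD_h$ under (C1) alone. Put $\Theta_{n,m}=N_n(r^n)+N_n((z^{(m)})^n)$. Lemma \ref{lem_nice} gives, for fixed $m$,
\[
\sup_{h\in H_n}\Big|\frac{Q_h(e^n+r^n)}{R_n(h)}-1\Big|\le o_{a.s.}(1)+C|V(e^{(m)})-V|+C\{1+N_n(e^n)+N_n(r^n)+\Theta_{n,m}\}\Theta_{n,m},
\]
where $C$ does not depend on $m$.

For convergence in probability use Lemma \ref{lem_max}(i), \eqref{approx} and \eqref{rsmall}, and let first $n$ and then $m$ tend to infinity. For almost sure convergence use Lemma \ref{lem_max}(ii). It shows that $\sup_nN_n(e^n)<\infty$ almost surely, and that $\sup_nN_n((z^{(m)})^n)\to0$ in $L^1$, hence almost surely along a subsequence of $m$. The argument for $\sD_h$ is the same, and Lemma \ref{lem_bias} transfers the result to $d_M$.
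\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_L}]
By Lemma \ref{lem_bias}, $\en{w\beta_h^-}^2\le CR_n(h)$. The Cauchy--Schwarz inequality, (C1) and \eqref{rsmall} give $\Lambda_n(r^n)\to0$ almost surely. It remains to treat $e^n$.

(i) By \eqref{burk} and \eqref{dep}, $\|\langle we^n,\beta_h^--\beta_{h_0}^-\rangle_n\|_p\le C_pn^{-\tau/2}R_n(h)$ for every $p$. The claim follows by the grid argument and the Borel--Cantelli lemma. This argument applies to $e^{(m)}$ without condition (c). So $\Lambda_n((e^{(m)})^n)\to0$ almost surely in all cases.

(ii) By \eqref{approx} it suffices to prove $\E\Lambda_n(y^n)\le C\Delta(y)$ for every field $y$. Put
\[
\tilde R(h)=\en{w\beta_h^-}^2+h^4+\frac1{nh}\le CR_n(h),\qquad v_h=\frac{w\beta_h^-}{\tilde R(h)},\qquad A(h)=\langle y^n,v_h\rangle_n .
\]
Since $R_n(h_0)\le R_n(h)$, we have $\Lambda_n(y^n)\le C\sup_h|A(h)|$. Lemma \ref{lem_bias} gives $|\tilde R'|\le C\tilde R^{1/2}+4\tilde R/h$. Hence
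\[
\en{v_h}\le\tilde R^{-1/2},\qquad\en{\partial_hv_h}\le C\tilde R^{-1}+4h^{-1}\tilde R^{-1/2}.
\]
Now $\sup A^2\le A(\uh_n)^2+2\int_{H_n}|AA'|$. By \eqref{burk} with $p=2$,
\[
\E\sup_hA(h)^2\le\frac{C\Delta(y)^2}n\Big\{\frac1{\tilde R(\uh_n)}+\int_{H_n}\Big(\frac1{\tilde R^{3/2}}+\frac1{h\tilde R}\Big)\dd h\Big\}.
\]
For $h=n^{-1/5}x$ we have $\tilde R(h)\ge n^{-4/5}(x^4+1/x)$. The three terms in braces are therefore $O(n^{4/5})$, $O(n)$ and $O(n^{4/5})$.

(iii) Under (b), symmetry of the weights gives $|w\beta_h^-|\le Ch^s$ for some $s\in(3/2,2]$. By \eqref{hs}, the entries of $w(\beta_h^--\beta_{h_0}^-)/R_n(h)$ are at most $Cn^{(4-s)/5}$, and $(4-s)/5<1/2$. Lemma \ref{lem_max}(iii), applied on a grid, proves the claim.

Under (a) we use that convolutions commute, a device familiar from Goldenshluger and Lepski \cite{GL}. It gives $\beta_h^--\beta_{h_0}^-=S_{h_0}^-\beta_h^--S_h^-\beta_{h_0}^-$. Since $w$ is Lipschitz and $|\beta_h^-|\le Ch$,
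\[
w(\beta_h^--\beta_{h_0}^-)=S_{h_0}^-(w\beta_h^-)-S_h^-(w\beta_{h_0}^-)+f_h,\qquad|f_h(t)|\le Chh_0 .
\]
By Assumption \ref{ass_nd} and \eqref{hs}, $hh_0\le CR_n(h)^{1/2}\le Cn^{2/5}R_n(h)$. Let $y=z^{(m)}$. Lemma \ref{lem_max}(iii) shows that $\langle y^n,f_h\rangle_n=o(R_n(h))$ almost surely. The operators $S_h^-$ are self-adjoint, so by Lemma \ref{lem_N}(iii) the other two terms contribute at most $CN_n(y^n)R_n(h)$. Thus
\[
\limsup_n\Lambda_n(e^n)\le C\sup_nN_n((z^{(m)})^n)\qquad\text{a.s.}
\]
The right side tends to zero in $L^1$ by Lemma \ref{lem_max}(ii) and \eqref{approx}.
\end{proof}

\subsection{Proof of Theorem \ref{thm_sharp}}

In both examples $X_{t,n}=\tilde X_t(t/n)$ and $\tilde X_t(u)=u^2+e_t(u)$. On the support of $w$ we have $\beta_h=\mu_Kh^2$ and $\beta_h^-\asymp h^2$.

\begin{proof}[Proof of (i)]
Let $e_t=\sum_{k\ge0}\zeta_{t-k}/(k+1)$ with standard Gaussian $\zeta_t$. Then $\delta_q(k)=O(1/k)$. The autocovariance at lag $j\ge1$ is $c(j)=j^{-1}\sum_{i=1}^j1/i$. Hence, for $x\ge2$,
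\[
\sum_{|j|\le x}c(j)=\log^2x+O(\log x),\qquad\sum_{|j|\le x}|j|\,c(j)=O(x\log x).
\]
The kernels $K$ and $K^{(n)}$ have bounded variation, and $K(x)=K(0)+O(|x|)$. On the support of $w$ it follows that $\E|S_he^n(u)|^2$ and $\E|(S_h^-e^n)_t|^2$ both equal $b^{-1}\{\sigma_K^2\log^2b+O(\log n)\}$, while
\[
\E\big[e_t(S_h^-e^n)_t\big]=b^{-1}\{K(0)(\log^2b-\log^2\ell)+O(\log n)\}.
\]

Put $\tilde R(h)=h^4+b^{-1}\log^2n$. The covariance matrix of $e^n$ has operator norm $O(\log^2n)$. Use the coefficient bounds from the proof of Lemma \ref{lem_nice} and the equivalence of moments of Gaussian polynomials of degree two. The centered versions of $\sD_h(e^n)$ and of $CV(h)-\en{\sqrt we^n}^2$ then have $L^p$-norms at most $C_pn^{-1/10}\tilde R(h)\log^2n$. By the grid argument they are $o(\tilde R(h))$ almost surely. In particular $d_M(h)\asymp\tilde R(h)$.

At $h=n^{-2/3}$ we have $b=n^{1/3}$ and $\ell=n^{1/12}$. Since $\sigma_K^2=6/5$ and $K(0)=3/2$,
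\[
\frac{\sigma_K^2}9-2K(0)\Big(\frac19-\frac1{144}\Big)<0 .
\]
So eventually $CV(h)-\en{\sqrt we^n}^2\le-cn^{-1/3}\log^2n$ at this bandwidth. For $h\ge n^{-1/2}$ the same quantity is at least $-Cn^{-1/2}\log^2n$. Hence $\hat h<n^{-1/2}$ and $d_M(\hat h)\ge cn^{-1/2}$ eventually, whereas $d_M(n^{-1/5})\le Cn^{-4/5}\log^2n$.
\end{proof}

\begin{proof}[Proof of (ii)]
\emph{Step 1: Construction.} Choose $\mu$ with $2\kappa-2<\mu<\kappa-\frac12$. This is possible because $\kappa<3/2$, and it implies $0<\mu<1$. Let $m_j$ be integers which increase fast enough, as specified below, and put
\[
n_j=m_j^2,\qquad A_j^2=m_j^{2-2\kappa+\mu}\to\infty .
\]
Let $\zeta_t$ consist of the following independent components: a uniform sign $\varsigma_t$; variables $\pi_{t,j}\in\{0,\pm1\}$ which take each of the values $\pm1$ with probability $1/(2n_j)$; and variables $U_{t,j}$ uniform on $[\frac13,\frac23]$. Let $\psi$ be Lipschitz with $\one_{[-1/2,1/2]}\le\psi\le\one_{[-1,1]}$. Define
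\[
e_t(u)=\varsigma_t+\sum_{j\ge1}y_t^{(j)}(u),\qquad y_t^{(j)}(u)=A_j\sum_{k=1}^{m_j}\pi_{t-k,j}\,\psi\big(m_j^\mu(u-U_{t-k,j})\big).
\]
All summands are centered and independent. A summand of $y^{(j)}$ has variance at most $CA_j^2m_j^{-\mu}/n_j=Cm_j^{-2\kappa}$, and
\[
\|y_0^{(j)}(u)-y_0^{(j)}(v)\|_2^2\le Cm_j^{1-2\kappa+2\mu}|u-v|^2 .
\]
The last exponent is negative. So for lacunary $m_j$, Assumption \ref{ass_ls} holds with $q=2$, and $\delta_2(k)^2\le C\sum_{j:m_j\ge k}m_j^{-2\kappa}\le Ck^{-2\kappa}$ for $k\ge1$. Assumption \ref{ass_nd} holds because $\Sigma(u)\ge1$.

Let $CV^{(j)}$ and $d_M^{(j)}$ refer to the process with noise $\varsigma+\sum_{i<j}y^{(i)}$. This noise is finitely dependent, and it is bounded by a constant $C_j\ge1$ which depends only on $m_1,\dots,m_{j-1}$. Its long-run variance is bounded uniformly in $j$. By \eqref{unif} we can choose $m_j$ so large that $C_j\le A_j^{1/2}$ and that, with probability at least $1-1/j$,
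\begin{equation}\label{low}
0\le CV^{(j)}(h)-\Gamma_n^{(j)}\le C(h^4+1/b),\qquad d_M^{(j)}(h)\le C(h^4+1/b)
\end{equation}
for all $n\ge n_j$ and $h\in H_n$. We also require $\sum_{i>j}(m_i+6n_j+1)/n_i\to0$.

Let $\mathcal E_j$ be the event on which \eqref{low} and the following two statements hold:
\begin{itemize}
\item among the $\pi_{s,j}$ with $-m_j\le s\le6n_j$ exactly one is nonzero, and its index $s_0$ lies in $[n_j,2n_j]$;
\item $\pi_{s,i}=0$ for all $i>j$ and $-m_i\le s\le6n_j$.
\end{itemize}
Then $\liminf_j\Pb(\mathcal E_j)>0$. So infinitely many $\mathcal E_j$ occur with positive probability.

\emph{Step 2: Failure on $\mathcal E_j$.} Write $m=m_j$ and $A=A_j$, and take $n=\lfloor s_0/U_{s_0,j}\rfloor\in[n_j,6n_j]$. For $s_0<t\le s_0+m$ and large $j$ we have $|t/n-U_{s_0,j}|\le(m+1)/n\le m^{-\mu}/2$. At this sample size the noise is thus the sum of the lower levels and of
\[
z=\pm A\one_{(s_0,s_0+m]}.
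\]
Put $\Xi=\en{z}^2=mA^2/n\asymp A^2/m$. The weight equals one wherever $z$, $S_hz$ or $S_h^-z$ is nonzero. All mixed terms between $z$ and the rest of the data are $O(C_jmA/n)=o(\Xi)$. Consequently
\[
CV(h)=CV^{(j)}(h)+\en{z-S_h^-z}^2+o(\Xi),\qquad d_M(h)=d_M^{(j)}(h)+\int|S_hz|^2+o(\Xi).
\]

The value $b=m/\log m$ corresponds to a bandwidth in $H_n$. For it, $\en{z-S_h^-z}^2\le CbA^2/n=o(\Xi)$, and \eqref{low} gives $CV(h)\le\Gamma_n^{(j)}+o(\Xi)$. If $b\ge C_0m$ with a large constant $C_0$, then $|S_h^-z|\le A/2$, and so $CV(h)\ge\Gamma_n^{(j)}+\Xi/4-o(\Xi)$. Therefore $n\hat h<C_0m$.

The function $|S_{\hat h}z|$ has integral $mA/n$ and a support of length at most $(1+C_0)m/n$. By the Cauchy--Schwarz inequality, $d_M(\hat h)\ge\Xi/(1+C_0)-o(\Xi)$. On the other hand, at $h=n^{-1/5}$,
\[
d_M(h)\le Cn^{-4/5}+C\,\Xi\,m/b+o(\Xi)=o(\Xi).
\]
The ratio in \eqref{opt} thus tends to infinity along these sample sizes.
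\end{proof}

\end{document}
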